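\documentclass[runningheads,a4paper]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\mainmatter

\title{Covering lattice points by linear subspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Consider a lattice $\Lambda$ and an origin-symmetric convex body $K$ in $\R^d$.
Balko, Cibulka, and Valtr bounded the number of $k$-dimensional linear subspaces required to cover $\Lambda\cap K$ in terms of the successive minima.
For the grid of side $n$, their bound is $O(n^{d(d-k)/(d-1)})$.
We give a short elementary proof of their theorem for all lattices and bodies.
It is an induction on the dimension that records only the number of points to be covered, and it quotes no theorem from the geometry of numbers.

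By a separate argument, we show that the bound is tight up to a constant factor whenever the last successive minimum is bounded away from $1$ from below.
\end{abstract}

\section{Introduction}

This paper is about covering the lattice points of a symmetric convex body by few linear subspaces of a prescribed dimension.
Its purpose is to give a simple proof of the main theorem of Balko, Cibulka, and Valtr~\cite{bcv}.
We begin by fixing the notation and recalling that theorem.

\subsection{Preliminaries}

A \emph{lattice} in a finite-dimensional real vector space is a discrete subgroup that spans the space or, equivalently, the integer span of a basis.
We write $\mathcal{L}^d$ for the family of lattices in $\R^d$ and $\mathcal{K}^d$ for the family of compact convex sets $K=-K$ in $\R^d$ with nonempty interior.
Each $K\in\mathcal{K}^d$ is the unit ball of a norm $\|\cdot\|_K$.
For $i\in[d]=\{1,\dots,d\}$, the \emph{$i$th successive minimum} $\lambda_i=\lambda_i(\Lambda,K)$ is the least $t>0$ for which $tK$ contains $i$ linearly independent vectors of $\Lambda$.
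A vector of $\Z^d$ is \emph{primitive} if the greatest common divisor of its coordinates is $1$.
The constants hidden in $O$, $\Omega$, and $\Theta$ depend only on the parameters in the subscript.

For a finite subset $A$ of a vector space, $g_k(A)$ is the least number of $k$-dimensional linear subspaces whose union contains $A$.
For positive real numbers $n_1,\dots,n_d$, we call the set
\[Q(n_1,\dots,n_d):=\{x\in\Z^d\colon |x_i|\le n_i \text{ for all } i\in[d]\}\]
a \emph{box}.
We use three simple facts throughout.
First, if all $n_i\ge1$, then the box has at most $3^dn_1\cdots n_d$ points.
Second, the points of an $s$-dimensional affine subspace of $\R^d$ are determined by a suitable set of $s$ coordinates.
Third, replacing each subspace $V$ of a covering by $\R^{j-1}\times V$ shows that
\begin{equation}
\label{eq:drop}
g_k(Q(n_1,\dots,n_d))\le g_{k-j+1}(Q(n_j,\dots,n_d))\qquad\text{for every } j\in[k].
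\end{equation}

\subsection{Covering lattice points by subspaces}

Brass, Moser, and Pach~\cite[Problem~6 in Chapter~10.2]{bmp} asked for the value of $g_k$ on the $d$-dimensional grid of side $n$.
For hyperplanes, the order of magnitude had been found by B\'ar\'any, Harcos, Pach, and Tardos~\cite{bhpt}, who treated arbitrary lattices and symmetric bodies.
Balko, Cibulka, and Valtr extended the upper bound to every $k$.

\begin{theorem}[\cite{bcv}]
\label{thm:main}
Let $1\le k\le d-1$, and let $\Lambda\in\mathcal{L}^d$ and $K\in\mathcal{K}^d$ have successive minima $\lambda_1\le\dots\le\lambda_d\le1$.
Then
\[g_k(\Lambda\cap K)\le O_d(\alpha^{d-k}),\qquad\text{where}\qquad \alpha:=\min_{1\le j\le k}(\lambda_j\cdots\lambda_d)^{-1/(d-j)}.\]
\end{theorem}

Their proof, the only one we are aware of, is long.
It relies on Minkowski's second theorem, the first finiteness theorem, Henk's bound on the number of lattice points, the transference inequalities of Mahler and Banaszczyk, and John's ellipsoid.

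The paper~\cite{bcv} also contains a lower bound.
Let $\beta\le\alpha$ be the same minimum taken over all $j\in[d-1]$.
For each $\varepsilon\in(0,1)$, the authors found $\Omega_{d,\varepsilon}(((1-\lambda_d)\beta)^{d-k-\varepsilon})$ points of $\Lambda\cap K$ of which only $O_{d,\varepsilon}(1)$ lie in any $k$-dimensional linear subspace.
They used these sets to improve the point-hyperplane incidence constructions of Brass and Knauer~\cite{bk}.
They also observed that $\alpha$ can be much larger than $\beta$, and suspected that a better lower bound holds.
For the grid, Sudakov and Tomon~\cite{st} later removed the $\varepsilon$.
Together with Theorem~\ref{thm:main}, this answers the question of Brass, Moser, and Pach by $\Theta_d(n^{d(d-k)/(d-1)})$.
See~\cite{ggk} for further work on such subsets of the grid.

\section{Our results}

\subsection{A short proof of the upper bound}

We derive Theorem~\ref{thm:main} in a few lines from the following statement.

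\begin{theorem}
\label{thm:count}
Let $d\ge2$ and $1\le k\le d$.
All $\Lambda\in\mathcal{L}^d$ and $K\in\mathcal{K}^d$ satisfy
\[g_k(\Lambda\cap K)\le O_d\left(|\Lambda\cap K|^{(d-k)/(d-1)}\right).\]
\end{theorem}

This is essentially the term $j=1$ of Theorem~\ref{thm:main}.
Our observation is that it can be proved on its own by induction, since it has no hypothesis to maintain and involves no successive minima.

As in~\cite{bcv}, we start from the pigeonhole covering by hyperplanes of B\'ar\'any et al.~\cite{bhpt} and recurse inside each hyperplane.
The ideas of projecting away long directions and of using that hyperplanes with long normal vectors are sparse also come from~\cite{bcv}.
Most of the work there goes into comparing the successive minima of each section with those of $\Lambda$ and of its dual, and into summing the resulting bounds over spherical shells.
We replace both parts by a single estimate: \emph{the $s$th hyperplane contains an $O_d(1/s)$ fraction of the points} (Lemma~\ref{lem:hyperplanes}).
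The final sum is then $\sum_s s^{-\theta}$ with $\theta<1$.
None of the five results listed after Theorem~\ref{thm:main} is used.

\subsection{A matching lower bound}

Working with boxes also lets us replace $\beta$ by $\alpha$ in the lower bound of~\cite{bcv}.
This result plays no part in the proof of the upper bound.

\begin{theorem}
\label{thm:lower}
In the setting of Theorem~\ref{thm:main}, put $\gamma:=(1-\lambda_d)\alpha/(4d^2)$.
Then $g_k(\Lambda\cap K)\ge\gamma^{d-k}$.
Moreover, for $\varepsilon\in(0,1)$ and $r:=\lceil k(d-k)/\varepsilon\rceil$, some set of at least $\gamma^{d-k-\varepsilon}/(2r)$ points of $\Lambda\cap K$ meets each $k$-dimensional linear subspace in fewer than $r$ points.
\end{theorem}

Thus $g_k(\Lambda\cap K)=\Theta_{d,\delta}(\alpha^{d-k})$ whenever $\lambda_d\le1-\delta$ with $\delta>0$.
Some condition of this kind is needed already for hyperplanes~\cite[Remark~1]{bhpt}.

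\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:count}}

The argument has three steps.
We enclose $\Lambda\cap K$ in a box of comparable size, we cover a box with no long side by hyperplanes, and we apply induction.

\subsection{Reduction to boxes}

The material of this subsection is known, and we prove it to keep the argument self-contained.
The lemma is the basis reduction of Hermite and of Korkine and Zolotarev; see~\cite{ls} for general norms.
Its corollary is a form of the discrete John theorem~\cite{bv,tv}.

\begin{lemma}
\label{lem:basis}
A lattice $\Lambda$ in a $d$-dimensional normed space has a basis $b_1,\dots,b_d$ such that $\sum_i|x_i|\,\|b_i\|\le5^d\|x\|$ for every vector $x=\sum_ix_ib_i$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=1$ being clear.
Let $b_1$ be a shortest nonzero vector of $\Lambda$, and let $\pi$ be the quotient map modulo $\R b_1$, with the quotient norm $\|\pi(x)\|=\min_{t\in\R}\|x-tb_1\|$.
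Rounding $t$ to an integer shows that each nonzero $y\in\pi(\Lambda)$ has a preimage $b\in\Lambda$ with $\|b\|\le\|y\|+\|b_1\|/2$.
Since $\|b_1\|\le\|b\|$, this gives $\|b\|\le2\|y\|$.
In particular, $\|y\|\ge\|b_1\|/2$, so $\pi(\Lambda)$ is a lattice.

Take the basis of $\pi(\Lambda)$ given by induction and lift it in this way to $b_2,\dots,b_d$.
As $\Lambda\cap\R b_1=\Z b_1$, the vectors $b_1,\dots,b_d$ form a basis of $\Lambda$.
For $x=\sum_ix_ib_i$, we have
\[\sigma:=\sum_{i\ge2}|x_i|\,\|b_i\|\le2\cdot5^{d-1}\|\pi(x)\|\le2\cdot5^{d-1}\|x\|
\qquad\text{and}\qquad |x_1|\,\|b_1\|\le\|x\|+\sigma.\]
The whole sum is therefore at most $\|x\|+2\sigma\le5^d\|x\|$.
\qed
\end{proof}

\begin{corollary}
\label{cor:box}
For $\Lambda\in\mathcal{L}^d$ and $K\in\mathcal{K}^d$, some invertible linear map sends $\Lambda\cap K$ into a box $Q(n_1,\dots,n_d)$ with
\[n_1\ge\dots\ge n_d\ge1,\qquad n_i\le\max\{1,5^d/\lambda_i\},\qquad\text{and}\qquad n_1\cdots n_d\le O_d(|\Lambda\cap K|).\]
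\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:basis} to $\|\cdot\|_K$ and sort the basis by increasing norm, so that $\|b_i\|_K\ge\lambda_i$.
In the coordinates given by this basis, $\Lambda\cap K$ lies in the box with $n_i:=\max\{1,5^d/\|b_i\|_K\}$.
By the triangle inequality, $\Lambda\cap K$ contains every integer point with $0\le x_i\le1/(d\|b_i\|_K)$ for all $i$.
This allows at least $n_i/(d5^d)$ values of $x_i$, which proves the last bound.
\qed
\end{proof}

\subsection{Covering a box by hyperplanes}

The next lemma is the core of the proof.
Its first step is the pigeonhole argument from~\cite{bhpt}.
Estimates of the type~\eqref{eq:section} are familiar from the counting of rational points; see~\cite{hb} for $d=3$.

\begin{lemma}
\label{lem:hyperplanes}
Let $d\ge2$ and $Q=Q(n_1,\dots,n_d)$, where $n_1\cdots n_d=a^{d-1}$ and $a\ge n_1\ge\dots\ge n_d\ge1$.
Then $Q$ is covered by linear hyperplanes $H_1,\dots,H_m$ with integer normal vectors such that
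\[m\le O_d(a)\qquad\text{and}\qquad|Q\cap H_s|\le O_d(a^{d-1}/s)\quad\text{for every } s\in[m].\]
\end{lemma}
\begin{proof}
Put $T:=3da$ and $h(z):=\max_in_i|z_i|$.
List the primitive vectors $z\in\Z^d$ with $h(z)\le T$ as $z^{(1)},\dots,z^{(m)}$ in nondecreasing order of $h$, and let $H_s$ be the orthogonal complement of $z^{(s)}$.

\smallskip\noindent\emph{The hyperplanes cover $Q$.}
Let $x\in Q$.
There are more than $T^d/a^{d-1}\ge3dT$ integer vectors $y$ with $0\le y_i\le T/n_i$ for all $i$.
For each of them, $\langle x,y\rangle$ is one of the at most $2dT+1\le3dT$ integers in $[-dT,dT]$.
So two of them give the same value.
Their difference, divided by the greatest common divisor of its coordinates, is on our list and is orthogonal to $x$.

\smallskip
Now fix $s\in[m]$ and write $z=z^{(s)}$ and $h=h(z)$, so that $n_d\le h\le T$.
We show that
\begin{align}
s&\le O_d(h),\label{eq:index}\\
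h\cdot|Q\cap H_s|&\le O_d(a^{d-1}).\label{eq:section}
\end{align}
The bound on $m$ is then the case $s=m$ of~\eqref{eq:index}, and the bound on $|Q\cap H_s|$ follows by combining the two.

\smallskip\noindent\emph{Proof of~\eqref{eq:index}.}
The vectors $z^{(1)},\dots,z^{(s)}$ lie in the box $Q(T/n_1,\dots,T/n_{d-1},h/n_d)$, whose parameters are all at least $1$.
Hence $s\le3^dT^{d-1}h/a^{d-1}\le O_d(h)$.

\smallskip\noindent\emph{Proof of~\eqref{eq:section}.}
If $Q\cap H_s$ does not span $H_s$, then its points are determined by some $d-2$ coordinates, and so $h\cdot|Q\cap H_s|\le T(3a)^{d-2}\le O_d(a^{d-1})$.

Otherwise, let $u_1,\dots,u_{d-1}\in Q$ be a basis of the vector space $H_s$.
For an integer $j$ with $0\le j\le h$, consider the affine hyperplane $\{x\colon\langle x,z\rangle=j\}$.
By the definition of $h$, it contains a point $y$ of $\prod_i[-n_i,n_i]$.
Since $z$ is primitive, it also contains an integer point $w_j$.
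After subtracting integer multiples of $u_1,\dots,u_{d-1}$ from $w_j$, we may assume that $w_j=y+\sum_it_iu_i$ with all $t_i\in[0,1)$.
Then
\[w_j+(Q\cap H_s)\subseteq Q((d+1)n_1,\dots,(d+1)n_d).\]
These translates lie in distinct parallel hyperplanes.
So a box with $O_d(a^{d-1})$ points contains more than $h$ disjoint copies of $Q\cap H_s$, which gives~\eqref{eq:section}.
\qed
\end{proof}

\subsection{The induction}

\begin{proof}[of Theorem~\ref{thm:count}]
We use induction on $d$.
For $k=1$ one line per point suffices, and for $k=d$ one subspace does.
This includes all cases with $d=2$, so let $2\le k\le d-1$.
Let $Q=Q(n_1,\dots,n_d)$ be the box from Corollary~\ref{cor:box} and put $a:=(n_1\cdots n_d)^{1/(d-1)}$.
Since $a^{d-1}\le O_d(|\Lambda\cap K|)$, it is enough to show that $g_k(Q)\le O_d(a^{d-k})$.

If $n_1>a$, then $Q(n_2,\dots,n_d)$ has $O_d(a^{d-2})$ points.
By~\eqref{eq:drop} and induction,
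\[g_k(Q)\le g_{k-1}(Q(n_2,\dots,n_d))\le O_d\left((a^{d-2})^{(d-k)/(d-2)}\right)=O_d(a^{d-k}).\]

If $n_1\le a$, take the hyperplanes from Lemma~\ref{lem:hyperplanes}.
Inside the $(d-1)$-dimensional space $H_s$, the set $Q\cap H_s$ is the intersection of the lattice $\Z^d\cap H_s$ with the symmetric convex body $H_s\cap\prod_i[-n_i,n_i]$.
So the induction hypothesis applies to it, with the exponent $\theta:=(d-1-k)/(d-2)$.
We have $0\le\theta<1$ because $2\le k\le d-1$.
Hence $\sum_{s\le m}s^{-\theta}\le m^{1-\theta}/(1-\theta)$, and
\[g_k(Q)\le\sum_{s=1}^mO_d\left((a^{d-1}/s)^\theta\right)\le O_d\left(a^{(d-1)\theta}\,a^{1-\theta}\right)=O_d\left(a^{(d-2)\theta+1}\right)=O_d(a^{d-k}),\]
as required.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Since $\lambda_d\le1$, the box from Corollary~\ref{cor:box} satisfies $1\le n_i\le5^d/\lambda_i$.
Let $j\in[k]$ attain the minimum that defines $\alpha$.
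Then the box $Q(n_j,\dots,n_d)\subseteq\R^{d-j+1}$ has $O_d(\alpha^{d-j})$ points.
By~\eqref{eq:drop} and Theorem~\ref{thm:count},
\[g_k(\Lambda\cap K)\le g_{k-j+1}(Q(n_j,\dots,n_d))\le O_d\left((\alpha^{d-j})^{(d-k)/(d-j)}\right)=O_d(\alpha^{d-k}).\]
The upper bound is now proved in full.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We construct a set $X\subseteq\Lambda\cap K$ of which every $k$-dimensional linear subspace contains only a small fraction.
In the short directions of $K$ we lift points from a finite field, a method introduced in~\cite{bhpt} and used in~\cite{bcv,st}.
The gain from $\beta$ to $\alpha$ comes from taking the product with a full grid in the long directions.

We may assume that $\delta:=1-\lambda_d$ is positive.
Choose linearly independent vectors $v_i\in\Lambda\cap\lambda_iK$ and use them as the coordinate basis.
Put
\[n_i:=\frac{\delta}{d\lambda_i}\quad\text{for } i<d,\qquad n_d:=1+\frac{\delta}{d\lambda_d},\qquad a_j:=(n_j\cdots n_d)^{1/(d-j)}\quad\text{for } j<d.\]
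Then $n_1\ge\dots\ge n_{d-1}\ge n_d-1$.
Since $\sum_in_i\lambda_i=1$, we have $Q(n_1,\dots,n_d)\subseteq\Lambda\cap K$.
From $n_d\ge1/(d\lambda_d)$ and $(d-j+1)/(d-j)\le2$, we get
\begin{equation}
\label{eq:aj}
a_j\ge\delta\alpha/d^2=4\gamma\qquad\text{for every } j\in[k].
\end{equation}
Let $q\in[d-1]$ be an index that minimizes $a_q$.
Let $p$ be the largest prime not exceeding $a_q/2$, or let $p:=1$ if there is none.
By Bertrand's postulate, $p>a_q/4$.
The following is a version for boxes of the lifting lemma of~\cite{bhpt}.

\begin{lemma}
\label{lem:lift}
There is a set $R\subseteq Q(n_q,\dots,n_d)\setminus\{0\}$ of size $p^{d-q}$ that has at most $p^{s-1}$ points in any linear subspace of dimension $s\ge1$.
\end{lemma}
\begin{proof}
If $p=1$, take $R:=\{(0,\dots,0,1)\}$.
Otherwise we claim that, for each $y\in\F_p^{d-q}$, the box contains a point congruent modulo $p$ to $t\cdot(y,1)$ for some integer $t$ with $0<t<p$.

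If $n_d\ge p$, then all $n_i\ge p-1$ and $t=1$ works.
So assume $n_d<p$ and let $j\ge q$ be the least index with $n_j<p$.
Split $[0,p)^{d-q}$ into $M:=\prod_{i=q}^{d-1}\lceil p/n_i\rceil$ cells with side lengths at most $n_q,\dots,n_{d-1}$.
If $j=d$, then $M=1\le n_d$.
If $j<d$, then
\[M\le\prod_{i=j}^{d-1}\frac{2p}{n_i}=\left(\frac{2p}{a_j}\right)^{d-j}n_d\le n_d.\]
Two of the vectors $0,y,\dots,My$, reduced modulo $p$, fall into the same cell.
Their difference $x$ is congruent to $ty$ with $1\le t\le M\le n_d<p$, and $(x,t)$ is the claimed point.

Let $R$ consist of one such point for each $y$.
Integer vectors of rank at most $s$ over $\R$ have rank at most $s$ over $\F_p$.
A subspace of dimension at most $s$ over $\F_p$ contains at most $p^{s-1}$ vectors of the form $(y,1)$, and the lemma follows.
\qed
\end{proof}

Put $m_i:=\lfloor n_i\rfloor+1$ for $i<q$ and $m_i:=p$ for $q\le i\le d-1$.
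For $i<q$, the choice of $q$ gives $n_i\ge n_{q-1}=a_{q-1}^{d-q+1}/a_q^{d-q}\ge a_q$.
Hence $m_1\ge\dots\ge m_{d-1}=p$.
The set
\[X:=\Bigl(\prod_{i<q}\{0,\dots,m_i-1\}\Bigr)\times R\]
is contained in $\Lambda\cap K$ and has $m_1\cdots m_{d-1}$ points.

Let $V$ be a $k$-dimensional linear subspace, and let $s$ be the dimension of its projection to the last $d-q+1$ coordinates.
If $s=0$, then $V$ misses $X$.
Otherwise the projection contains at most $p^{s-1}$ points of $R$.
The fiber of $V$ over each of them is a $(k-s)$-dimensional affine subspace, whose points are determined by $k-s$ of the first $q-1$ coordinates.
Therefore
\[|V\cap X|\le m_1\cdots m_{k-s}\cdot p^{s-1}\le m_1\cdots m_{k-1}=|X|/L,\qquad\text{where } L:=m_k\cdots m_{d-1}.\]
If $q\le k$, then $L=p^{d-k}\ge(a_q/4)^{d-k}$.
If $q>k$, then $L\ge n_k\cdots n_{q-1}(a_q/4)^{d-q}\ge(a_k/4)^{d-k}$.
In both cases~\eqref{eq:aj} yields $g_k(\Lambda\cap K)\ge L\ge\gamma^{d-k}$.

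For the second statement we select points at random, as in~\cite{bk,bcv}.
Note that $r>k$.
Draw $t:=\lfloor L^{1-k/r}\rfloor\ge1$ points from $X$ uniformly and independently.
If $r$ of the draws lie in a $k$-dimensional linear subspace, then they can be ordered so that the last $r-k$ lie in the span of the first $k$.
There are fewer than $t^r$ ordered $r$-tuples of distinct indices, and each has this property with probability at most $L^{k-r}\le t^{-r}$.
So, for some outcome, no $r$ draws lie in a $k$-dimensional linear subspace.
In particular, no point is drawn $r$ times.
Since $k/r\le\varepsilon/(d-k)$, the number of distinct points drawn is at least
\[\frac tr\ge\frac{L^{1-\varepsilon/(d-k)}}{2r}\ge\frac{\gamma^{d-k-\varepsilon}}{2r},\]
and Theorem~\ref{thm:lower} follows.

\end{document}
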